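\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathcal{T}}
\newcommand\V{\mathcal{V}}
\newcommand\unif[1]{\over␣line{#1}}
\renewcommand\unif[1]{\overline{#1}}
\DeclareMathOperator\rk{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Convergent Cellular Automata: Rigidity with Two Fixed Points,\\
a Transfinite Hierarchy with Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton is convergent if every orbit tends to a fixed point. When the fixed point is unique, convergence is known to be the same as nilpotency. We determine, in dimension~1, how far this rigidity extends. A convergent cellular automaton with two fixed points is bounded-change, and its convergence has a finite certificate. With three fixed points, convergence is $\Pi^1_1$-complete, hence outside the arithmetical hierarchy, and this holds in every dimension. To measure the distance between bounded-change and convergent cellular automata we give each convergent one an ordinal degree, which is $0$ exactly in the bounded-change case. The degrees that occur are exactly the computable ordinals, and simulation cannot raise the degree. As a consequence no convergent cellular automaton, of any dimension, simulates all one-dimensional convergent ones, even under a purely topological notion of simulation.
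\end{abstract}

\section{Introduction and Formal Setting}

Many cellular automata (CA) that model growth or propagation end up at rest: each cell changes its state finitely many times. Ollinger and Theyssier~\cite{OT} organized these systems into three nested classes, the \emph{freezing}, \emph{bounded-change} and \emph{convergent} CA, and asked how much computation each constraint allows. The first two classes have a finite description, namely an order on states or a bound on the number of changes. The third one is defined by a quantifier over all configurations, and its extent was left undetermined. It is strictly larger than the second, and membership is undecidable~\cite[Theorem~1]{OT}. On the other hand it is subject to a strong rigidity theorem, due to Guillon and Richard in dimension~1~\cite{GR} and to Salo in every dimension~\cite{SaloNil}: a convergent CA with a single fixed point is nilpotent. This theorem is the reason why nilpotency is decidable for one-dimensional convergent CA~\cite[Theorem~2]{OT}.

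We determine how large the convergent class is, and at which point it becomes large. In dimension~1 rigidity holds for one more fixed point: a convergent CA with two fixed points is bounded-change, and these CA form a recursively enumerable set (Theorem~\ref{thm:two}). With three fixed points it fails as much as it can, since convergence becomes $\Pi^1_1$-complete (Theorem~\ref{thm:three}). So no arithmetical criterion characterizes convergence, even when every limit is one of three uniform configurations. Behind this jump there is a transfinite hierarchy. Replacing the integer $k$ in ``$k$-change'' by an ordinal gives a degree for every convergent CA. Bounded-change CA form level~$0$, and the levels are exactly the computable ordinals (Theorem~\ref{thm:spectrum}). This settles the existence of a universal convergent CA in the negative (Corollary~\ref{cor:nouniv}), whereas universal freezing CA exist from dimension~2 on~\cite{BMOT}.

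Classical qualitative properties of one-dimensional CA lie low in the arithmetical hierarchy. Nilpotency is recursively enumerable and undecidable~\cite{Kari}, sensitivity is $\Pi^0_2$-complete~\cite{FS}, and so is the property that every \emph{finite} configuration reaches a fixed point~\cite{Sutner}. Non-arithmetical problems about CA are known in the plane~\cite{TheyssierFO}. The closest earlier result we know is Salo's one-dimensional CA whose asymptotic set has a $\Sigma^1_1$-hard language~\cite{SaloHard}. There the task is to control the recurrence of chosen words. For convergence one must control every cell of every orbit, including the ill-formed ones, and with finitely many fixed points no information can be stored in a pattern that stands still. See~\cite{Cold} for a survey of convergence and related properties.

Several ideas below are borrowed. Lemma~\ref{lem:stable} adapts the argument of~\cite{GR}. The use of minimal subsystems and paths in Proposition~\ref{prop:subshift} is in the spirit of Salo's work on sparse traces~\cite{SaloSparse}. Coding the branches of a tree by recurring computations goes back to Harel~\cite{Harel}. A single head, guarded by a spreading error state and working in a zone that drifts away, is used in~\cite[Example~7 and Section~5.2]{OT}. Ordinal bounds on a number of changes are standard in computability and learning theory~\cite{Ershov,FrSm}.

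\paragraph{Organization of the paper.}
The next paragraph fixes notation. Section~\ref{sec:defs} introduces the degree and shows that it is monotone under simulation. Section~\ref{sec:dyn} proves the rigidity theorem. Section~\ref{sec:compl} contains the constructions and their consequences, and Section~\ref{sec:recap} summarizes the results.

\paragraph{Formal setting.}
A CA of dimension $d$ and radius $r\geq1$ is a map $F:Q^{\Z^d}\to Q^{\Z^d}$, with $Q$ finite, such that $F(c)_z$ is given by one local rule applied to the cells at distance at most $r$ from $z$. The space of configurations carries the product topology. We write $\unif q$ for the configuration equal to $q$ everywhere. In the orbit of $c$, cell $z$ \emph{changes at time $t$} if $F^{t+1}(c)_z\neq F^t(c)_z$. The CA is \emph{convergent} if every cell changes finitely often in every orbit. Each orbit then has a limit, which is a fixed point. The CA is \emph{$k$-change} if no cell ever changes more than $k$ times, and \emph{bounded-change} if this holds for some $k$. It is \emph{nilpotent} if some $F^n$ is constant.

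A \emph{tree} is a nonempty set of finite sequences of natural numbers closed under prefixes. It is \emph{well-founded} if it has no infinite branch. The rank of a node is then defined by $\rk(\nu)=\sup\{\rk(\nu')+1:\nu'\text{ a child of }\nu\}$, and the rank of the tree is that of its root. A set is $\Sigma^1_1$ if it is defined by one existential quantifier over functions $\N\to\N$ followed by an arithmetical formula, and $\Pi^1_1$ if its complement is $\Sigma^1_1$. We use three classical facts~\cite[Chapter~16]{Rogers}.
\begin{itemize}
\item[(K1)] For each $\Pi^1_1$ set $P$ there is a uniformly decidable sequence of trees $S_n$ such that $n\in P$ if and only if $S_n$ is well-founded. Some $\Pi^1_1$ sets are not $\Sigma^1_1$.
\item[(K2)] The ranks of decidable well-founded trees are exactly the computable ordinals.
\item[(K3)] Some decidable tree has an infinite branch but no hyperarithmetical one.
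\end{itemize}
We denote by $\oplus$ the natural sum of ordinals. It is strictly increasing in each argument, and the ordinals below any power of $\omega$ are closed under it.

\section{Main Definitions, with Examples}
\label{sec:defs}

We identify a finite subset of $\N$ with its increasing enumeration. A nonempty family of finite subsets of $\N$ that is closed under taking subsets is thus a tree. We call such a tree \emph{hereditary}.

\begin{definition}
Let $F$ be a CA and $A$ a closed set of configurations. The hereditary tree $\T_F(A)$ consists of the finite sets $s\subseteq\N$ for which some $c$ satisfies $F^t(c)\in A$ for all $t\in s$. The \emph{change tree} of $F$ is $\T_F=\T_F(C_F)$, where $C_F=\{c:F(c)_0\neq c_0\}$.
\end{definition}

By compactness, $\T_F(A)$ has an infinite branch if and only if some orbit visits $A$ infinitely often. Whether $s\in\T_F$ can be decided by inspecting finitely many patterns. This gives the following.

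\begin{fact}
\label{fact:upper}
$F$ is convergent if and only if the decidable tree $\T_F$ is well-founded. In particular the set of convergent CA is $\Pi^1_1$.
\end{fact}

\begin{definition}
The \emph{rank} $\rho(F)$ of a convergent CA is the rank of $\T_F$. Its \emph{degree} $\deg F$ is the least ordinal $\gamma$ such that $\rho(F)<\omega^{\gamma+1}$.
\end{definition}

Both ordinals are computable by (K2).

\begin{example}
For finite $k$, $F$ is $k$-change if and only if $\rho(F)\leq k$. So degree $0$ means bounded-change. The rule $F(c)_z=\min(c_{z-1},c_z,c_{z+1})$ on $\{0,1\}$ has rank $1$ and two fixed points.
\end{example}

\begin{example}
Suppose that whenever a cell changes at times $t_1<t_2$, the number of its later changes is bounded by a function of $t_2$. Then $\rho(F)\leq\omega+1$, so $\deg F\leq 1$. The shrinking zone CA of~\cite[Example~7]{OT} are convergent without being bounded-change, so their degree is at least $1$.
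\end{example}

\begin{lemma}
\label{lem:split}
Let $\T,\T_1,\dots,\T_m$ be hereditary trees, with $\T_1,\dots,\T_m$ well-founded. If every member of $\T$ is a union $s_1\cup\dots\cup s_m$ with $s_i\in\T_i$, then $\T$ is well-founded and $\rk\T\leq\rk\T_1\oplus\dots\oplus\rk\T_m$.
\end{lemma}
\begin{proof}
For $s\in\T$ let $b(s)$ be the largest value of $\rk_{\T_1}(s_1)\oplus\dots\oplus\rk_{\T_m}(s_m)$ over the finitely many partitions of $s$ into sets $s_i\in\T_i$. Let $s\cup\{t\}\in\T$ with $t$ larger than every element of $s$. Removing $t$ from a partition of $s\cup\{t\}$ gives a partition of $s$ in which one rank is strictly larger and the others are unchanged. So $b$ strictly decreases from parent to child, and $\rk\T\leq b(\emptyset)$.
\end{proof}

We use a very permissive notion of simulation, since this makes our negative result stronger.

\begin{definition}
Let $F$ and $G$ be CA, possibly of different dimensions. We say that $F$ \emph{simulates} $G$ if there are integers $T,T'\geq1$, a closed set $Y$ with $F^T(Y)\subseteq Y$, and a continuous map $\pi$ from $Y$ onto the configuration space of $G$, such that $\pi\circ F^T=G^{T'}\circ\pi$ on $Y$.
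\end{definition}

The map $\pi$ need not be computable, nor commute with translations. The context-free and context-sensitive simulations of~\cite{BMOT} are special cases, with $\pi$ the inverse of the encoding.

\begin{proposition}
\label{prop:mono}
If $F$ and $G$ are convergent and $F$ simulates $G$, then $\deg G\leq\deg F$.
\end{proposition}
\begin{proof}
Let $\gamma=\deg F$. For $0\leq j<T'$ consider the closed set $A_j=\pi^{-1}(G^{-j}(C_G))$. It contains no fixed point of $F$. Indeed, the image of such a point is periodic for $G$, hence fixed because $G$ is convergent. By compactness $A_j$ is covered by finitely many translates of the open set $C_F$, so Lemma~\ref{lem:split} gives $\rk\T_F(A_j)<\omega^{\gamma+1}$.

If $s\in\T_G$, then $\{nT: nT'+j\in s\}\in\T_F(A_j)$ for each $j$, because $\pi$ is onto. Splitting $s$ by residues modulo $T'$ and using Lemma~\ref{lem:split} again, we get $\rho(G)<\omega^{\gamma+1}$.
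\end{proof}

\section{Dynamical Properties: at Most Two Fixed Points}
\label{sec:dyn}

In this section all CA are one-dimensional. A CA can send every point of a subshift to $\unif0$ in the limit without doing so in bounded time. An example is the shift map on configurations with at most one nonzero cell. We first show that this cannot happen inside a convergent CA.

\begin{proposition}
\label{prop:subshift}
Let $F$ be convergent with $F(\unif0)=\unif0$. Let $Y$ be a closed, translation invariant set with $F(Y)\subseteq Y$, all of whose orbits converge to $\unif0$. Then $F^N(Y)\subseteq\{\unif0\}$ for some $N$.
\end{proposition}
\begin{proof}
Call \emph{diagram} a map $x:\Z^2\to Q$ whose rows $x(\cdot,t)$ lie in $Y$ and satisfy $x(\cdot,t+1)=F(x(\cdot,t))$. Diagrams form a compact set on which $\Z^2$ acts by translation. Suppose that the conclusion fails. By compactness some diagram has $x(0,0)\neq0$. By Zorn's lemma and compactness, there is a minimal set $W$ among the closed invariant sets of diagrams that contain such a diagram. The set $W^*=\{x\in W:x(0,0)\neq0\}$ is closed and open in $W$, and each of its elements has a dense orbit in $W$.

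\emph{Walls.} The set $W^*$ is the union over $n$ of the closed sets on which $x(i,t)=0$ for all $|i|\leq r$ and $t\geq n$. By Baire's theorem one of them contains a nonempty open set, and finitely many translates of this open set cover $W^*$. So there is $R\geq 1$ with the following property. If $x\in W$ and $x(i,t)\neq0$, then for some $j$ with $|j-i|\leq R$ the columns $j-r,\dots,j+r$ of $x$ are zero from time $t+R$ on. We call this the \emph{wall} of $(i,t)$, and $j$ its center.

\emph{Paths.} A \emph{path} in a diagram $x$ is a sequence $(p_t)$, indexed by an interval of times, with $x(p_t,t)\neq0$ and $|p_{t+1}-p_t|\leq r$. A path cannot cross a wall once the wall has started. Since $\unif0$ is fixed, every nonzero cell is the end of a path that is infinite towards the past. By compactness some $x\in W$ has a bi-infinite path $p$, and we fix $x$ and $p$. Also, for each $L$ there is $T(L)$ such that no path of $T(L)$ steps stays in an interval of length $L$. Otherwise compactness would give a diagram with a column that is nonzero at arbitrarily late times.

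For each $t$, the path $p$ stays on one side of the wall of $(p_t,t)$ from time $t+R$ on. It cannot end up to the right of one wall and to the left of another, as it would then be confined. By symmetry we may assume that it ends up to the right of all these walls. Then $p_s\geq p_t-rR$ whenever $s\geq t$. Between two times $t\leq s$ the path therefore stays in $[p_t-rR,\,p_s+rR]$, and so
\begin{equation}
\label{eq:speed}
|p_s-p_t|\leq L\quad\Longrightarrow\quad|s-t|<T(L+2rR).
\end{equation}
It follows that $p_t\to\pm\infty$ as $t\to\pm\infty$. For each column $i$ choose a time $\tau(i)$ with $|p_{\tau(i)}-i|\leq r$. By~\eqref{eq:speed}, $|\tau(i)-\tau(i')|$ is bounded in terms of $|i-i'|$.

\emph{The nonzero cells of $x$ form a band.} Let $x(i,t)\neq0$. We claim that $|t-\tau(i)|$ is bounded by a constant independent of $(i,t)$.

Let $j$ be the center of the wall of $(i,t)$. At time $\tau(j)$ the path $p$ is in one of the columns of this wall, so $\tau(j)<t+R$. Since $|j-i|\leq R$, this bounds $\tau(i)-t$ from above.

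For the other bound put $i^\pm=i\pm(R+2r+1)$. The walls of the two cells $(p_{\tau(i^\pm)},\tau(i^\pm))$ lie on opposite sides of column $i$, and their centers are at most $L_0=4R+6r+2$ apart. Both have started at some time $t_0\leq\tau(i)+O(1)$. If $t>t_0$, a path ending at $(i,t)$ stays between them during $[t_0,t]$, so $t-t_0<T(L_0)$. The claim follows.

\emph{Conclusion.} By the claim there is $D\geq 1$ such that two nonzero cells of $x$, in columns at most $2r$ apart, have times differing by less than $D$. Consider the translates of $x$ by all multiples of $2D$ in time. At any time, nonzero cells of distinct translates are more than $2r$ apart. The superposition of these translates is therefore a space-time diagram of $F$, and it has period $2D$ in time. Its column $p_0$ is nonzero at time $0$ and zero at time $D$. This contradicts the convergence of $F$.
\end{proof}

A convergent CA has a uniform fixed point, namely the limit of any uniform configuration. If it has exactly two fixed points, the other one is invariant under translation too, so both are uniform. The next lemma shows that one of them is stable.

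\begin{lemma}
\label{lem:stable}
Let $F$ be convergent with exactly two fixed points. They can be named $\unif0$ and $\unif1$ so that the following holds for some $\ell$: if $c$ equals $1$ on $[-\ell,\ell]$, then $F^t(c)_0=1$ for all $t$.
\end{lemma}
\begin{proof}
By Baire's theorem there are a word $w$, a time $n$ and a state, which we name $1$, such that $\unif1$ is fixed and the following holds. In any configuration containing $w$ centered at $0$, the cells $-r,\dots,r$ are in state $1$ from time $n$ on.

Call a configuration \emph{mortal} if it differs from $\unif1$ in finitely many cells and its orbit reaches $\unif1$. Call it an \emph{$R$-attack} if it equals $1$ on $[-R,R]$ and cell $0$ leaves state $1$ at some time. Suppose that the lemma fails, so that $R$-attacks exist for every $R$.

We first find mortal ones. Let $c$ be an $(R+rn)$-attack, with $F^s(c)_0\neq1$. Then $s>n$. Only the cells in $[-rs,rs]$ matter for this, so we may assume that $c$ contains two copies of $w$, centered at $-m$ and $m$ for some large $m$. In the orbit of $x=F^n(c)$, the cells within distance $r$ of $\pm m$ are always in state $1$. Let $x'$ equal $x$ on $[-m,m]$ and $1$ elsewhere. By induction on $t$, $F^t(x')$ equals $F^t(x)$ on $[-m,m]$ and $1$ elsewhere. The limit of this orbit must be $\unif1$, and it is reached in finite time. So $x'$ is a mortal $R$-attack.

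Now define mortal configurations $y_0=\unif1,y_1,y_2,\dots$ as follows. Suppose that $y_k$ has reached $\unif1$ at time $T_k$, and that all cells that ever differ from $1$ in its orbit lie in $[-L_k,L_k]$. Choose $R_k>L_k+rT_k+2r$, larger than all previous $R_j$, and superpose $y_k$ with a mortal $R_k$-attack to get $y_{k+1}$. The two parts do not interact up to time $T_k$, and afterwards only the attack remains. So $y_{k+1}$ is mortal, and its cell $0$ differs from $1$ at some time between $T_k$ and $T_{k+1}$.

The $y_k$ converge to a configuration that agrees with each $y_k$ on $[-R_k,R_k]$. In its orbit, cell $0$ equals $1$ at every time $T_k$ and differs from $1$ between $T_k$ and $T_{k+1}$. This contradicts convergence.
\end{proof}

\begin{theorem}
\label{thm:two}
For a one-dimensional CA $F$ with at least two states, the following are equivalent:
\begin{enumerate}
\item $F$ is convergent and has at most two fixed points;
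\item there are distinct states $0,1$ and integers $0\leq N<K$ such that, for every $c$,
\[F^N(c)_0\neq0\quad\Longrightarrow\quad F^t(c)_z=1\ \text{ for all }|z|\leq1\text{ and }K\leq t\leq2K.\]
\end{enumerate}
In this case $F$ is $(K+1)$-change.
\end{theorem}
\begin{proof}
Assume the first condition. If $\unif0$ is the only fixed point, Proposition~\ref{prop:subshift} applied to the full shift gives $N$ such that $F^N$ is constantly $\unif0$. The second condition then holds vacuously.

Otherwise take $\unif0$, $\unif1$ and $\ell$ from Lemma~\ref{lem:stable}. Let $Y$ be the set of configurations whose orbit never contains the word $1^{2\ell+1}$. Orbits in $Y$ converge to $\unif0$. Every other orbit has a cell that stays in state $1$ from some time on, so it converges to $\unif1$. Proposition~\ref{prop:subshift} gives $N$ with $F^N(Y)=\{\unif0\}$. The compact set $A=\{c:F^N(c)_0\neq0\}$ is disjoint from $Y$, so every orbit starting in $A$ equals $1$ on $[-\ell-1,\ell+1]$ at some time. By compactness this happens by a time $K>N$ that does not depend on the orbit. By Lemma~\ref{lem:stable}, cells $-1,0,1$ are in state $1$ from then on.

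Conversely assume the second condition, and let $\delta=K-N$. If a cell is nonzero at a time $s\geq N$, then this cell and its two neighbors are in state $1$ during $[s+\delta,s+\delta+K]$. Since $1\neq0$ the statement can be iterated, and since $\delta\leq K$ the intervals obtained cover $[s+\delta,\infty)$. So each orbit either equals $\unif0$ from time $N$ on, or converges to $\unif1$. A cell changes at most $N$ times before time $N$, once when it leaves state $0$, and at most $\delta$ times after that.
\end{proof}

\begin{corollary}
\label{cor:re}
The set of one-dimensional convergent CA with at most two fixed points is recursively enumerable and undecidable.
\end{corollary}
\begin{proof}
For given $N$ and $K$, the second condition of Theorem~\ref{thm:two} involves finitely many patterns. The set contains all nilpotent CA and no non-convergent CA, and these two classes are recursively inseparable~\cite[Theorem~1]{OT}.
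\end{proof}

\section{Computational Complexity and Universality}
\label{sec:compl}

\subsection{A Turing machine that can only return along a branch}

Our Turing machines have one bi-infinite tape, never halt, and move their head at every step. A \emph{computation} may start with any tape content, any state and any head position. For a deterministic machine $M$, let $\V(M)$ be the hereditary tree of the finite sets $s$ such that, in some computation, the head is on cell $0$ at all times $t\in s$.

\begin{lemma}
\label{lem:machine}
From a decision procedure for a tree $S$ one can compute a deterministic machine $M_S$ with the following properties.
\begin{enumerate}
\item If $S$ has an infinite branch, some computation keeps the head on nonnegative cells and visits cell $0$ infinitely often.
\item If a computation visits some cell infinitely often, then $S$ has an infinite branch that is computable from the initial tape.
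\item If $S$ is well-founded of rank $\alpha$, then $\V(M_S)$ is well-founded and $\alpha\leq\rk\V(M_S)\leq\alpha+\omega\cdot2+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{An auxiliary machine.} Let $N_S$ be a machine with a one-sided tape, started on the blank tape, which receives one \emph{choice bit} at each step. It stores a node of $S$, initially the root, and repeats the following. It reads a block $1^n0$ from its choice bits and appends $n$ to the node. It then tests whether the new node is in $S$, ignoring the choice bits meanwhile. If so, it makes one \emph{accepting} step. If not, it loops forever without accepting. So each accepting step $j$ comes with a node of $S$ that depends only on the first $j$ choice bits, and later accepting steps come with proper extensions of this node.

\emph{The machine $M_S$.} Each cell carries a choice bit, which is never modified, a \emph{stamp} bit, a work symbol, and a flag among \emph{home}, \emph{dead} and \emph{live}. Each state belongs to one of four modes.
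\begin{itemize}
\item \emph{Cut.} The head flags its cell dead, memorizes the choice bit, and moves right into mode \emph{right}.
\item \emph{Right.} The head flags its cell live. It then moves right, or moves left into mode \emph{left}, as its finite control decides.
\item \emph{Left.} On a live cell the head moves left. On a dead cell, if the control holds the answer ``accept'' and the cell is unstamped, the head stamps it and moves left into mode \emph{return}. On any other dead cell it moves right into mode \emph{cut}.
\item \emph{Return.} The head moves left as long as its cell is not a home cell.
\end{itemize}
When the head is on a home cell in mode left or return, a \emph{round} begins, and the head moves right into mode cut.

In a round that begins at cell $a$, the $j$-th cut takes place at $a+j$. Just before it, the work symbols of $a+j,\dots,a+2j-1$ hold the configuration of $N_S$ after $j-1$ steps, with the last letter marked. For $j=1$ this configuration is supplied by the control and the work symbol is ignored. The cut and the following pass to the right perform step $j$ of $N_S$, using the choice bit of $a+j$. They write the result on $a+j+1,\dots,a+2j+1$ and record in the control whether the step was accepting. A finite control can do this, because each letter is written one cell to the right of where it was read.

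So a round does not depend on the work symbols and flags initially present to the right of $a$. It replays the run of $N_S$ on the choice bits of $a+1,a+2,\dots$ up to the first accepting step $j$ for which $a+j$ is unstamped, if there is one. It then stamps this cell and returns to $a$, where the next round begins. In particular all rounds of a computation share the same home $a$, and the nodes of the successive stamping steps are proper extensions of each other.

\emph{Counting visits to cell $0$.} A round makes no visit if $a>0$, and at most $m=2|a|+1$ visits otherwise. Indeed only the cuts at positions $\leq0$ lead to visits, at most two each, and the return adds one.

Call \emph{prelude} the part of a computation before its first round. Before the first cut the head reverses at most once, so it makes at most two visits. After a cut at $y$, the head either runs to the right forever or comes back to $y$. It then cuts at $y+1$ or enters mode return, after which it moves left forever or until the prelude ends. So if the first cut of the prelude is at $y$, the prelude makes at most $2|y|+3$ visits from that cut on.

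A computation with infinitely many visits therefore has infinitely many rounds, and the choice bits to the right of its home describe a branch of $S$. By translation this proves item~2. For item~1, start in mode return on a home cell at position $0$, with no stamps and with choice bits that describe a branch.

\emph{Ranks.} Let $S$ be well-founded of rank $\alpha$. For a node $\nu$ of length $n$, use the same starting point with choice bits that describe $\nu$, the ignored bits being $0$. The time at which the $k$-th round ends depends only on the first $k$ entries of $\nu$. Mapping $\nu$ to the set of these $n$ times sends children to children, so $\rk\V(M_S)\geq\alpha$.

For the upper bound we label each visit of each computation by an ordinal:
\begin{itemize}
\item $\alpha+\omega\cdot2+k$ for a visit of the prelude before the first cut, where $k\leq1$ counts the later visits of this kind;
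\item $\alpha+\omega+k$ for any other visit of the prelude, where $k$ counts the later visits of the prelude;
\item $m\cdot\rk_S(\nu)+k$ for a visit during a round, where $k<m$ counts the later visits of this round, and $\nu$ is the node of the step stamped in the previous round (the root, for the first round).
\end{itemize}
Labels of the third kind are smaller than $\alpha+\omega$, since $m$ is finite and multiplies on the left. Labels strictly decrease along each computation. Only finitely many labels occur at a given time $t$, because $|y|$, $|a|$ and the index of the step stamped in the previous round are then at most $t$. For nonempty $s\in\V(M_S)$, we can thus define $B(s)$ as the largest label of the visit at time $\max s$ among the computations that witness $s$. A computation that witnesses a child of $s$ also witnesses $s$, so $B$ strictly decreases from parent to child. As $B\leq\alpha+\omega\cdot2+1$, item~3 follows.
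\end{proof}

\subsection{Every computable ordinal is a degree}

\begin{theorem}
\label{thm:spectrum}
In every dimension, the degrees of convergent CA are exactly the computable ordinals.
\end{theorem}
\begin{proof}
Degrees are computable, and the identity has degree $0$. Applying a one-dimensional CA independently on parallel lines preserves its change tree. So it is enough to realize a computable $\gamma\geq1$ in dimension~1. By (K2) choose a decidable tree $S$ of rank $\omega^\gamma$.

Define a CA $G_S$ of radius~1 as follows. A cell is either in an error state $e$, or holds a tape symbol of $M_S$ together with $\rightarrow$, $\leftarrow$ or a state $q$ of $M_S$. The allowed pairs of neighbors are $\rightarrow\rightarrow$, $\rightarrow q$, $q\leftarrow$ and $\leftarrow\leftarrow$. A cell that sees $e$ or a forbidden pair becomes $e$. Elsewhere the CA performs one step of $M_S$, keeping the arrows pointed at the head.

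A configuration containing $e$ or a forbidden pair converges to $\unif e$. Any other one is either a fixed point without head, or has a single head and follows a computation of $M_S$. In the last case cell $0$ changes at time $t$ exactly when the head is on it at time $t$ or $t+1$. So $G_S$ is convergent and $\rho(G_S)\geq\rk\V(M_S)\geq\omega^\gamma$.

Now consider any orbit. If cell $0$ is not in state $e$ at time $t+1$, then the initial configuration has no $e$ and no forbidden pair in $[-t-1,t+1]$. The history of cell $0$ up to time $t+1$ is then that of an orbit with at most one head. So every member of the change tree is the union of a member of $\V(M_S)$, of a member of $\V(M_S)$ shifted by $-1$, and of at most one more time, at which $e$ arrives. Lemmas~\ref{lem:split} and~\ref{lem:machine} give $\rho(G_S)<\omega^{\gamma+1}$.
\end{proof}

\begin{corollary}
\label{cor:hyp}
There is a one-dimensional CA that is not convergent, although the orbit of every hyperarithmetical configuration converges.
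\end{corollary}
\begin{proof}
Take $G_S$ for the tree of (K3), and use items~1 and~2 of Lemma~\ref{lem:machine}.
\end{proof}

\subsection{Three fixed points}

The CA $G_S$ keeps its choice bits on a motionless tape, so it has uncountably many fixed points. To have only three, every piece of information must move. This creates a new danger: an endless train of moving symbols passing over a cell destroys convergence. We store the tape on a sparse chain of particles that drifts to the right, and we force the chain to have a left end. This end is pulled back over the origin each time the machine returns to its first cell.

It is convenient to first define a CA $H$ in the frame where the tape stands still. Its states are an error state $e$, two \emph{blanks} $0$ and $1$, and \emph{particles}. A particle is a \emph{shuttle} or a \emph{post}. A shuttle is \emph{inner} or \emph{outer}, and faces left or right. A post is a \emph{buoy}, a \emph{first pillar} or an \emph{ordinary pillar}. An \emph{error} below means that $e$ is created, and $e$ spreads to both neighbors at every step. An orbit is \emph{valid} if it never contains $e$. The intended configurations look like
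\[
\cdots00\;\mathsf{B}\;1\cdots1\;\mathsf{s}\;0\cdots0\;\mathsf{P}_0\;1\cdots1\;\mathsf{s}\;0\cdots0\;\mathsf{P}_1\;1\cdots1\;\mathsf{s}\;0\cdots0\;\mathsf{P}_2\cdots
\]
with a buoy $\mathsf B$, pillars $\mathsf P_i$ and shuttles $\mathsf s$. The rules are as follows.

\begin{enumerate}
\item \emph{Colors.} Each state other than $e$ has a left and a right color. They are $(0,0)$ for blank $0$, $(1,1)$ for blank $1$, $(0,1)$ for posts and $(1,0)$ for shuttles. It is an error if two adjacent cells disagree on the color between them. A particle that moves leaves behind the blank that keeps the colors in agreement.

\item \emph{Motion.} Pillars do not move. A buoy is \emph{slow} or \emph{fast}, and has a phase in $\Z/4\Z$ that increases by $1$ at every step. It moves one cell to the left when its phase is $0$, and also when its phase is $2$ if it is fast. It is an error if one of the two cells to the left of a buoy holds a particle. A shuttle facing a blank moves onto it. A shuttle facing an adjacent post \emph{meets} it: the shuttle stays in place and turns around. If a pillar is met from both sides in the same step, the meeting on its left is processed first.

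\item \emph{Types.} An outer shuttle may meet a buoy on its left or a first pillar on its right. An inner shuttle may meet any pillar on its left or an ordinary pillar on its right. Any other meeting is an error.

\item \emph{Counters.} An ordinary pillar has a counter in $\{0,1,2\}$. A meeting on its left increases the counter, unless it is already $2$. A meeting on its right is an error unless the counter is $2$, and resets it to $0$.

\item \emph{Machine.} Each pillar holds a tape symbol of $M_S$. Each pillar and each inner shuttle has a left flag and a right flag in $\{0,1\}$, not both $1$. A flag equal to $1$ means ``the head is on this side'', and the left flag of a first pillar is always $0$. A particle with both flags $0$ holds the head, that is, a state of $M_S$ and a direction. When an inner shuttle meets a pillar, it is an error unless exactly one of the two flags facing each other is $1$. If one of the two particles holds the head, directed towards the other, then the head is handed over and these two flags are swapped. A pillar that receives the head applies the transition of $M_S$, which updates its symbol, the state and the direction. A shuttle carries the state and the direction unchanged.

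\item \emph{Orders.} First pillars and outer shuttles have one more bit. A first pillar sets its bit to $1$ when it receives the head. When an outer shuttle meets it, the shuttle copies this bit and the pillar resets it to $0$. When an outer shuttle meets a buoy, the buoy becomes fast if the bit of the shuttle is $1$, and slow otherwise.
\end{enumerate}

These rules are local, and in a valid orbit two particles never compete for a cell. The CA we want is $F_S$, defined by
\[F_S(c)_z=H^3(c)_{z-1}.\]
Thus $F_S^n(c)_z=H^{3n}(c)_{z-n}$. In other words, a cell of $F_S$ is an \emph{observer} that moves to the left at speed $1/3$ in the space-time diagram of $H$. This is faster than a slow buoy (speed $1/4$), and slower than a fast buoy (speed $1/2$) or a shuttle (speed $1$). If an orbit of $H$ is not valid, the corresponding orbit of $F_S$ converges to $\unif e$.

In a valid orbit, particles are never created, destroyed or reordered. Posts and shuttles alternate, by rule~1. A shuttle with no post on one of its sides takes part in at most one meeting. It eventually moves in a straight line, away from all the posts.

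\begin{lemma}
\label{lem:chain}
In a valid orbit of $H$, two consecutive posts are either a buoy followed by a first pillar, or a pillar followed by an ordinary pillar. The shuttle between them meets both infinitely often. If there is a post, there is a leftmost post.
\end{lemma}
\begin{proof}
A shuttle is faster than any post, so a shuttle between two posts eventually moves to the right and reaches the right one. By rule~2 that post is not a buoy. The shuttle therefore bounces forever, and rule~3 gives the two possible pairs.

Suppose that there are posts but no leftmost one. Then all of them are ordinary pillars. A shuttle between two pillars separated by $g$ cells meets each of them once every $2g$ steps. Consider a pillar with gaps $g$ on its left and $g'$ on its right. By rule~4 it is met at least twice on its left between two meetings on its right, so $g'\geq2g$. The gaps would thus be halved indefinitely towards the left, which is impossible.
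\end{proof}

\begin{lemma}
\label{lem:fix}
The fixed points of $F_S$ are $\unif0$, $\unif1$ and $\unif e$.
\end{lemma}
\begin{proof}
These three are fixed. Any other fixed point has a valid orbit under $H$ and contains a particle. By Lemma~\ref{lem:chain} it has a leftmost particle. Every three steps of $H$, this particle must move exactly one cell to the left and recover its state. A pillar does not move, the phase of a buoy changes by $3$, and a leftmost shuttle eventually moves by three cells every three steps. So no such fixed point exists.
\end{proof}

\begin{lemma}
\label{lem:conv}
If $S$ is well-founded, then $F_S$ is convergent.
\end{lemma}
\begin{proof}
Consider a valid orbit of $H$. If it has no post, it has at most one shuttle, and every observer eventually sees a constant blank. Otherwise let $P$ be the leftmost post.

Suppose that $P$ is a pillar, or a buoy that is slow from some time on. Every observer is eventually to the left of $P$, and to the right of the shuttle that may be escaping to the left. So the orbit of $F_S$ converges to $\unif0$.

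Suppose next that $P$ is a buoy that is fast at arbitrarily late times, and that it is the only post. It is met at most once, so it is fast from some time on. Every observer is eventually to its right, and to the left of the shuttle that may be escaping to the right. So the limit is $\unif1$.

In the remaining case $P$ is a buoy that is fast at arbitrarily late times, and it is followed by a first pillar. The buoy is met infinitely often, so by rule~6 the first pillar receives the head infinitely often. We show that this is impossible.

Consider the chain formed by the pillars and by the shuttles between consecutive pillars. If a shuttle lies beyond the last pillar, wait until it has no meeting left. Two neighbors in the chain meet infinitely often, and the two flags by which they face each other change only at their own meetings. Since the orbit is valid, exactly one of these two flags is $1$ at all times. If a particle of the chain holds the head, the next one therefore has left flag $1$, hence right flag $0$, and so on. So the chain holds at most one head. By rule~5 the moves of this head follow a computation of $M_S$, in which the pillars are the cells $0,1,2,\dots$ This computation would visit cell $0$ infinitely often, contradicting item~2 of Lemma~\ref{lem:machine}.
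\end{proof}

\begin{lemma}
\label{lem:nonconv}
If $S$ has an infinite branch, then $F_S$ is not convergent.
\end{lemma}
\begin{proof}
Place a buoy at $-2$, an outer shuttle at $-1$ and a first pillar at $0$. To the right place ordinary pillars, separated by gaps of $1,2,4,8,\dots$ cells, with one inner shuttle in each gap. Fill the other cells with the blanks required by rule~1, and set all counters to $2$. Let the symbols, the flags and the head describe the computation of item~1 of Lemma~\ref{lem:machine}, just after its first transition.

Each ordinary pillar is met exactly twice on its left between two meetings on its right, so rule~4 is never violated. The other rules are clearly respected, and the orbit is valid. The first pillar receives the head infinitely often, so infinitely many meetings make the buoy fast.

Let $t$ be the time of such a meeting, and $-g$ the position of the buoy. The buoy always has speed at least $1/4$, so $t\leq4g+O(1)$. The shuttle goes to the first pillar and back while the buoy moves at speed $1/2$. They meet again at time $t'=t+4g+O(1)$, at position $-3g+O(1)$. The observer that started at $0$ is then at $-t'/3$. Its distance to the buoy is $m+O(1)$, where
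\[m=3g-t'/3\geq g/3-O(1).\]
So at time $t'$ the observer lies between the shuttle and the first pillar, and sees blank $0$. At time $t'+m$, up to $O(1)$, the shuttle is at $-t'/3$, the observer is at $-t'/3-m/3$, and the buoy is at $-t'/3-5m/4$ or further left. The observer then lies between the buoy and the shuttle, and sees blank $1$.

All these distances tend to infinity with $t$, so rounding the times to multiples of $3$ changes nothing. Cell $0$ of $F_S$ takes both values $0$ and $1$ infinitely often.
\end{proof}

\begin{theorem}
\label{thm:three}
In every dimension, the set of convergent CA is $\Pi^1_1$-complete. Hardness already holds for CA whose only fixed points are three uniform configurations.
\end{theorem}
\begin{proof}
The upper bound is Fact~\ref{fact:upper}. The rule of $F_S$ is computable from a decision procedure for $S$, so in dimension~1 the theorem follows from (K1) and Lemmas~\ref{lem:fix}, \ref{lem:conv} and~\ref{lem:nonconv}.

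In dimension $d\geq2$, apply $F_S$ along the lines of the first direction, except that a cell becomes $e$ if it differs from one of its neighbors in the other directions. Configurations that are constant in the other directions evolve as in $F_S$. All other configurations produce $e$, which then spreads in every direction.
\end{proof}

\subsection{No universal convergent CA}

\begin{corollary}
\label{cor:nouniv}
The degrees of one-dimensional convergent CA with three fixed points are bounded by no computable ordinal. Consequently, for every convergent CA $U$ of any dimension, there is a one-dimensional convergent CA with three fixed points that $U$ does not simulate.
\end{corollary}
\begin{proof}
Suppose that all convergent $F_S$ have degree at most a computable ordinal $\gamma$. Fix a computable well-order of type $\omega^{\gamma+1}$. Then $F_S$ is convergent if and only if there is a map from its change tree to this well-order that strictly decreases from parent to child. This is a $\Sigma^1_1$ condition, so every $\Pi^1_1$ set would be $\Sigma^1_1$, contradicting (K1). The second statement follows from Proposition~\ref{prop:mono}, since $\deg U$ is computable.
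\end{proof}

\section{Recap of results}
\label{sec:recap}

For each restriction on the number of fixed points, the table gives the complexity of convergence and the degrees that convergent CA can have. The first row was known.

\begin{center}
\small
\begin{tabular}{l|c|c|c}
Fixed points & Dimension & Convergence & Degrees\\
\hline
one & any & same as nilpotency~\cite{GR,SaloNil} & $0$\\
\hline
at most two & $1$ &
\begin{tabular}{c}r.e.\ and undecidable\\ (Corollary~\ref{cor:re})\end{tabular} &
\begin{tabular}{c}$0$\\ (Theorem~\ref{thm:two})\end{tabular}\\
\hline
three & any &
\begin{tabular}{c}$\Pi^1_1$-complete\\ (Theorem~\ref{thm:three})\end{tabular} &
\begin{tabular}{c}no computable bound\\ (Corollary~\ref{cor:nouniv})\end{tabular}\\
\hline
unrestricted & any &
\begin{tabular}{c}$\Pi^1_1$-complete\\ (Theorem~\ref{thm:three})\end{tabular} &
\begin{tabular}{c}all computable ordinals\\ (Theorem~\ref{thm:spectrum})\end{tabular}
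\end{tabular}
\end{center}

The proof of Corollary~\ref{cor:nouniv} applies in any dimension, which justifies the third row. One case is not settled here: two fixed points in dimension $2$ or more. The proofs of Section~\ref{sec:dyn} use the fact that a bounded wall separates the line, and we do not know on which side of the threshold this case falls.

\end{document}
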